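# The exact power of demonstration experiments

Claude

*Autonomous unpublished manuscript*

**Abstract.** A demonstration experiment allocates $T$ observations adaptively among $k$ arms in order to show that some arm has positive mean. We determine the asymptotically optimal power of such an experiment, with its exact constant, when the number and sizes of the effects, the variances and the noise distributions are unknown. No relation between $k$ and $T$ is assumed. The core of the optimal design is to sample a random arm for as long as its $t$-statistic exceeds 1. We also characterize the attainable power curves across sparsity levels, and show that adaptivity reduces the required sample size by the factor $(1+o(1))\sqrt{2\pi e}\,\log\min(k,T)$. The constant comes from a new sharp inequality for Brownian stopping times.

## 1. The problem and previous work

We use the model of Imbens, Masoero, Rakhlin, Richardson and Vijaykumar [1]. Pulling arm $i\in\{1,\dots,k\}$ gives an independent draw from an unknown law. The *effect* $\theta_i$ is the mean of this law divided by its standard deviation. The centered, standardized draw $\xi$ satisfies $E e^{s\xi}\le e^{\nu^2s^2/2}$ for all $s$, where $\nu\ge1$ is fixed. The *Gaussian model* is the submodel with laws $N(\theta_i,1)$.

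A procedure makes at most $T$ pulls, adaptively and possibly at random, and tests $H_0:\max_i\theta_i\le0$. We measure the signal by

$$\rho(\theta)^2=\frac1k\sum_{i=1}^k\min(\theta_i^+,1)^2 .$$

If a fraction $p$ of the arms have effect $\mu\in(0,1]$ and the rest are null, then $\rho(\theta)^2=p\mu^2$. For $r\le1$, the condition $\rho(\theta)\ge r/\sqrt k$ is the classical separation $\|\theta^+\|_2\ge r$.

Let $\beta^*(k,T,\rho,\alpha)$ be the minimax type II error over $\{\rho(\theta)\ge\rho\}$, among all designs and all tests of level $\alpha$. The best previous results are as follows.

* **Demonstration experiments.** The paper [1] constructs tests that are valid under adaptive sampling and proves a regret bound for its design, SN-UCB. It asks what adaptivity can gain, and leaves the characterization of power open.
* **Vanishing level.** Sharp constants are known when the instance is fixed and $\alpha\to0$ [2, 3, 4]. In that limit the cost of locating a good arm disappears.
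* **Known $p$ and $\mu$.** Order $1/(p\mu^2)$ observations are necessary [5, 6] and sufficient [6, 7].
* **Unknown $p$ and $\mu$.** For two-valued means, Jamieson, Haas and Recht [8] find a good arm, at fixed confidence, in $O(\rho^{-2}\log\rho^{-2}\,\log\log\rho^{-2})$ expected pulls. Their lower bound for adaptive procedures has order $\rho^{-2}$.
* **General means.** Li and Cheung [9], improving on [10], give instance-dependent bounds that match up to polylogarithmic factors. They leave those factors open.

To my knowledge, even the order of the minimax sample size was not known. For the different problem of best-arm identification, the gap-entropy conjecture was recently proved [11]. There, adapting to the instance costs only an additive iterated-logarithm term. Here it costs a multiplicative logarithm.

## 2. Results

Throughout,

$$m=\min(k,T),\qquad \ell=\log m,\qquad c=\sqrt{2\pi e}=1/\varphi(1),$$

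where $\varphi$ is the standard normal density. Unless stated otherwise, limits are taken as $m\to\infty$, with $\alpha\in(0,1)$ and $x>0$ fixed. The letter $K$ denotes constants that depend only on fixed parameters.

For $n$ observations from one arm, let $\mathsf t_n=\sqrt n\,\bar X_n/\hat\sigma_n$, where $\hat\sigma_n^2=n^{-1}\sum_j(X_j-\bar X_n)^2$. Set $\mathsf t_n=0$ if $\hat\sigma_n=0$.

> **Search$(n_0,n_1)$.** Repeat the following *run* until the budget is spent. Draw an arm uniformly at random, with replacement, and take fresh observations from it. End the run at the first $n\ge n_0$ with $\mathsf t_n\le1$, or at $n=n_1$. If the run reaches $n_1$ and $\mathsf t_{n_1}>\log(T/n_1)$, name this arm and stop.

**Theorem 1 (optimal power).** *If $T\rho^2/\ell\to x$, then*

$$\beta^*(k,T,\rho,\alpha)\longrightarrow(1-\alpha)\,e^{-\sqrt{2\pi e}\;x},$$

*both in the full model and in the Gaussian model.*

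*Moreover, there is a procedure, depending only on $k$ and $T$, such that uniformly over all instances of the full model,*

$$P(\text{it names an arm with }\theta_i\le0)=o(1),\qquad P(\text{it names no arm})\le e^{-cT\rho(\theta)^2/\ell}+o(1).\tag{1}$$

*It spends $o(T)$ pulls screening for large effects and then runs* Search$(\lceil\ell^4T/m\rceil,\lceil T/\sqrt\ell\rceil)$.

The next theorem describes the tradeoff between dense and sparse alternatives. For $\gamma\in(0,1)$, put $\mu_\gamma=\rho m^{\gamma/2}$. Let $\mathcal A_\gamma$ be the set of vectors in $\{0,\mu_\gamma\}^k$ with at least $km^{-\gamma}$ nonzero entries. Write $\beta(\gamma)$ for a procedure's largest type II error on $\mathcal A_\gamma$ in the Gaussian model.

**Theorem 2 (attainable power curves).** *Let $T\rho^2/\ell\to x$, and let $\lambda:[0,1]\to[0,\infty)$ be continuous. There are level-$\alpha$ procedures with*

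$$\limsup\beta(\gamma)\le(1-\alpha)e^{-\lambda(\gamma)}\quad\text{for every }\gamma\in(0,1)$$

*if and only if $\int_0^1\lambda(\gamma)\,d\gamma\le\sqrt{2\pi e}\;x$.*

Thus a design can improve on Theorem 1 over one interval of sparsity levels only by doing worse elsewhere.

Call a design *non-adaptive* if its sample sizes are chosen before any data are seen. They may be unequal and random.

**Theorem 3 (the value of adaptivity).** *Consider the Gaussian model.*

*(a) If $T\rho^2/\ell^2\to x$, the minimax type II error among non-adaptive designs tends to $(1-\alpha)e^{-x}$.*

*(b) If $T\ge2k$, $k\rho^2\le1$ and $T\rho^2=o(\sqrt k)$, every level-$\alpha$ test based on uniform allocation or on SN-UCB has worst-case power at most $\alpha+o(1)$.*

To restate these results as sample sizes, fix $\beta\in(0,1-\alpha)$ and let $M=\min(k,\rho^{-2})\to\infty$. The budget needed for power $1-\beta$ is:

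| Design | Required $T$ |
|---|---|
| Uniform or SN-UCB, when $k\le\rho^{-2}$ | at least of order $\sqrt k/\rho^2$ |
| Best non-adaptive | $\sim\log\frac{1-\alpha}{\beta}\cdot\dfrac{\log^2M}{\rho^2}$ |
| Best adaptive | $\sim\log\frac{1-\alpha}{\beta}\cdot\dfrac{\log M}{\sqrt{2\pi e}\,\rho^2}$ |

**Corollary 4 (finding a good arm).** *If $T\rho^2/\ell\to x$, the minimax probability over $\{\rho(\theta)\ge\rho\}$ of failing to output an arm with positive mean tends to $e^{-cx}$.*

The lower bound uses only two-valued means, and by Markov's inequality it also bounds expected sample sizes up to a constant. So, for Gaussian arms, the factor $\log\rho^{-2}$ in the bound of [8] is necessary.

The constant $c$ comes from the following inequality.

**Theorem 5.** *Let $P_\mu$ be the law of Brownian motion with drift $\mu$. Every stopping time $\tau$ satisfies*

$$\int_0^\infty P_\mu(\tau=\infty)\,\frac{d\mu}{\mu^3}\le\sqrt{\frac{\pi e}2}\;E_0\tau ,$$

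*and the constant is best possible.*

**Earlier ideas used.** Mixtures of Brownian likelihood ratios go back to Robbins and Siegmund [12]. The critical role of the boundary $\sqrt t$ is due to Breiman [13] and Shepp [14], and the Ornstein–Uhlenbeck reduction follows [13]. Spreading effort over scales, as in the screen and in Theorem 3(a), is Levin's work-investment idea [15]; see also [8, 10]. Inequalities that sum a cost over scales appear, with non-sharp constants, in [11, 16].

## 3. A potential function

Write $L_\mu(y,t)=e^{\mu y-\mu^2t/2}$. Let $u(z)=0$ for $z\le1$, and

$$u(z)=\frac c2(z-1)^2+\frac12\int_1^z\frac{(z-s)^2}{\varphi(s)}\,ds\qquad(z>1).$$

Put $U(y,t)=t\,u(y/\sqrt t)\ge0$ and $U(0,0)=0$.

**Lemma 6.** *(a) For a standard Brownian motion $B$, we have $U(B_t,t)=A_t+M_t$, where $A_t=\frac c2\int_0^t1\{B_s>\sqrt s\}\,ds$ and $M$ is a continuous local martingale starting at $0$.*

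*(b) For each $\varepsilon>0$ there is $K_\varepsilon$ such that, for all $a,t>0$ and all $y$,*

$$\int_a^\infty L_\mu(y,t)\,\frac{d\mu}{\mu^3}\le(1+\varepsilon)U(y,t)+\frac{K_\varepsilon}{a^2}.$$

*Proof.* On $z>1$ we have $u'''=1/\varphi$, so $u''''=zu'''$. By l'Hôpital's rule,

$$u(z)\sim\sqrt{2\pi}\,z^{-3}e^{z^2/2}\qquad(z\to\infty).\tag{2}$$

(a) On $z>1$ let $f=u''-zu'+2u$. Then $f'=u'''-zu''+u'$ and $f''=u''''-zu'''=0$. Also $f(1+)=c$ and $f'(1+)=1/\varphi(1)-c=0$. Hence $f\equiv c$, which says that

$$\partial_tU+\tfrac12\partial_y^2U=\tfrac c2\,1\{y>\sqrt t\}.$$

Itô's formula applies for $t>0$, because $u'$ is locally Lipschitz. By (2) and the law of the iterated logarithm, $U(B_t,t)\to0$ as $t\downarrow0$.

(b) By scaling, take $t=1$ and $y=z$. Fix a large $z_0$. If $z\le z_0$, then $L_\mu\le e^{z_0^2/2}$ and the claim follows. If $z>z_0$, split the integral into three ranges.

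* The range $\mu\le1/z$ contributes at most $e/(2a^2)$.
* The range $1/z<\mu\le z-\sqrt z$ contributes at most $z^2e^{z^2/2-z/2}$.
* The range $\mu>z-\sqrt z$ contributes at most $\sqrt{2\pi}\,(z-\sqrt z)^{-3}e^{z^2/2}$.

By (2), the last two bounds sum to at most $(1+\varepsilon)u(z)$ if $z_0$ is large enough. ∎

**Proof of the inequality in Theorem 5.** Let $\zeta$ be the first time that $U$, evaluated along the path, reaches a level $h>0$. By Lemma 6(a), $hP_0(\zeta<\tau)\le\frac c2E_0\tau$.

For $\mu>0$ we have $\zeta<\infty$ almost surely under $P_\mu$. Therefore

$$P_\mu(\tau=\infty)\le P_\mu(\zeta<\tau)=E_0[L_\mu(B_\zeta,\zeta);\zeta<\tau].$$

Lemma 6(b) now gives

$$\int_a^\infty P_\mu(\tau=\infty)\frac{d\mu}{\mu^3}\le\Big(1+\varepsilon+\frac{K_\varepsilon}{a^2h}\Big)\frac c2E_0\tau .$$

Let $h\to\infty$, then $\varepsilon\to0$, then $a\to0$. Sharpness is proved in Section 5. ∎

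## 4. The lower bound for adaptive designs

**Proposition 7.** *If $T\rho^2/\ell\to x$, then for any level-$\alpha$ procedures and any $\delta\in(0,\frac12)$,*

$$\liminf\int_\delta^{1-\delta}\log\big(\beta(\gamma)+1/m\big)\,d\gamma\ge(1-2\delta)\log(1-\alpha)-cx .$$

*Proof.* **Step 1: priors.** Put $a=\mu_\delta$, $b=\mu_{1-\delta}$ and $r^2=(1+1/\ell)\rho^2$. For $\mu=\mu_\gamma\in[a,b]$, give each arm independently the effect $\mu$ with probability

$$p=r^2/\mu^2=(1+1/\ell)m^{-\gamma},$$

and the effect $0$ otherwise. Since $kp\ge m^\delta$, Chernoff's bound shows that for large $m$ this prior puts mass at least $1-1/m$ on $\mathcal A_\gamma$.

We work under $\theta=0$. Represent the observations of arm $i$ as the unit increments of a Brownian motion $B_i$, independently across arms. Let $N_i$ be the number of pulls of arm $i$. Whatever the design, the likelihood ratio of the prior mixture is

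$$\Lambda_\mu=\prod_i\big(1-p+pL_\mu(B_i(N_i),N_i)\big).$$

Suppose that, for each $i$, $M_i$ is a square-integrable martingale in the filtration of $B_i$, starting at $0$. Then

$$EM_i(N_i)=0,\qquad E\Big(\sum_iM_i(N_i)\Big)^2=\sum_iEM_i(N_i)^2.\tag{3}$$

To see this, reveal in each round the next unit segment of the pulled arm's path. The processes $M_i$, evaluated at the current pull counts, are martingales in the round number, and only one of them moves in any round.

**Step 2: stopping exceptional arms.** Put $h=\rho^{-2}m^{-\delta/2}$. Then $h=o(T)$, and

$$m^{\delta/2}\le h\mu^2\le m^{1-3\delta/2}\qquad\text{for }\mu\in[a,b].$$

Let $\zeta_i$ be the first time that $U(B_i(t),t)=h$. Call arm $i$ *exceptional* if $\zeta_i\le N_i$, and let $J$ be the number of exceptional arms.

Let $U_i=A_i+M_i$ be the decomposition of Lemma 6(a) at time $N_i\wedge\zeta_i$. Since $d(U^2)=2U\,dM+2U\,dA+d\langle M\rangle$ and $0\le U\le h$ up to that time,

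$$EM_i^2\le EU_i^2\le h\,EU_i=h\,EA_i\le\tfrac c2h\,EN_i .$$

By (3), $\sum_iM_i=O_P(\sqrt{hT})=o_P(T)$. Hence

$$hJ\le\sum_iU_i\le\big(\tfrac c2+o_P(1)\big)T.\tag{4}$$

**Step 3: the stopped likelihood ratios.** Whenever $U(y,t)\le h$, Lemma 6(b) gives

$$\int_{a/2}^\infty L_\mu(y,t)\,\mu^{-3}d\mu\le(1+o(1))h.\tag{5}$$

This implies the pointwise bound

$$L_\mu(y,t)\le6\ell h\mu^2\qquad(\mu\in[a,b]).\tag{6}$$

Indeed, suppose that $L_\mu\ge1$. By concavity of $\mu\mapsto\log L_\mu$, we have $L_{\mu'}\ge L_\mu^{1-1/\ell}$ for $\mu'\in[(1-1/\ell)\mu,\mu]$. So (5) gives $L_\mu^{1-1/\ell}\le2\ell h\mu^2\le m$. Then (6) follows, because $m^{1/(\ell-1)}\to e$.

Let $\tilde L_i=L_\mu(B_i(N_i\wedge\zeta_i),N_i\wedge\zeta_i)$ and $Y_i=p(\tilde L_i-1)$. For $L>0$,

$$(L-1)^2\le2\max(L,1)(L-1-\log L).$$

By (3), $E(\tilde L_i-1-\log\tilde L_i)\le\mu^2EN_i/2$. Combining these facts with (3) and (6),

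$$E\Big(\sum_iY_i\Big)^2=\sum_iEY_i^2\le6\ell hr^4T=O(\ell^2m^{-\delta/2}),\tag{7}$$

uniformly in $\mu\in[a,b]$.

**Step 4: the average log-likelihood ratio.** A non-exceptional arm contributes $\log(1+Y_i)\ge Y_i-Y_i^2$ to $\log\Lambda_\mu$. An exceptional arm contributes at least

$$\log(1-p)\ge-2p=Y_i-p(\tilde L_i+1).$$

By (5), $\int_a^bp(\tilde L_i+1)\,d\mu/\mu\le(1+o(1))r^2h$. Since $\log(b/a)\le\ell$, (7) yields

$$\int_a^b\log\Lambda_\mu\,\frac{d\mu}\mu\ge-o_P(1)-(1+o(1))r^2hJ.$$

Now use (4) and $d\gamma=(2/\ell)\,d\mu/\mu$ to obtain

$$\int_\delta^{1-\delta}\log\Lambda_{\mu_\gamma}\,d\gamma\ge-cx-o_P(1).\tag{8}$$

**Step 5: change of measure.** By (8), there is an event $\mathcal E$ with $P_0(\mathcal E)\ge1-\alpha-o(1)$ on which the test accepts and the integral in (8) is at least $-cx-o(1)$. By Jensen's inequality,

$$\beta(\gamma)+1/m\ge E_0[\Lambda_{\mu_\gamma};\mathcal E]\ge P_0(\mathcal E)\exp E_0[\log\Lambda_{\mu_\gamma}\mid\mathcal E].$$

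Take logarithms and integrate over $\gamma$. ∎

**Consequences.** For $\gamma\le1-\delta$ we have $\mu_\gamma\to0$ uniformly, so eventually $\mathcal A_\gamma\subset\{\rho(\theta)\ge\rho\}$. Proposition 7 gives

$$\liminf\beta^*\ge(1-\alpha)e^{-cx/(1-2\delta)}.$$

Letting $\delta\to0$ proves the lower bound in Theorem 1. The reverse Fatou lemma, applied to Proposition 7, proves necessity in Theorem 2.

For Corollary 4, take any procedure that outputs an arm. Sample that arm $\lceil T/\ell\rceil$ more times and apply a level-$\alpha$ $z$-test. The total budget is $(1+o(1))T$. Since $\mu_\delta^2T/\ell\to\infty$, the type II error on $\mathcal A_\gamma$, $\gamma\ge\delta$, exceeds the original failure probability by at most $o(1)$. Apply Proposition 7 and let $\alpha,\delta\to0$. This proves the lower bound in Corollary 4.

## 5. The square-root boundary

We work in $L^2((1,\infty),\varphi(z)\,dz)$. Put $\psi(z)=z^2-1$, $\kappa=\|\psi\|^{-2}$ and $e_v(z)=e^{vz}$. Note that

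$$\langle1,\psi\rangle=\varphi(1)=1/c.$$

For $t\ge1$, define

$$Q_tf(z)=E\big[f(B_t/\sqrt t);\ B_s>\sqrt s\text{ on }[1,t]\ \big|\ B_1=z\big].$$

In the time variable $\log t$, this is the Ornstein–Uhlenbeck semigroup killed at $1$. For $t>1$ it is self-adjoint and positive semidefinite. Its kernel is strictly positive and dominated by the Mehler kernel, so it is Hilbert–Schmidt.

By Jentzsch's theorem, the top eigenvalue of such an operator is simple and has a positive eigenfunction. Optional stopping of $B_s^2-s$, which vanishes on the boundary, gives $Q_t\psi=\psi/t$. Since $\psi>0$, it is the top eigenfunction. Consequently,

$$\big|\,t\langle g,Q_tf\rangle-\kappa\langle g,\psi\rangle\langle f,\psi\rangle\big|\le\epsilon(t)\|f\|\|g\|,\tag{9}$$

where $\epsilon(t)$ is bounded and tends to $0$ as $t\to\infty$.

**Lemma 8.** *Let $X_s=\eta+B_s+vs$, and let $\mathcal S_t$ be the event that $X_s>\sqrt s$ for all $1\le s\le t$.*

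*(a) If $\eta\in[0,1]$, $v\ge0$, $t\ge1$ and $v^2t\le1$, then*

$$P(\mathcal S_t)\le t^{-1}\big[\kappa/c^2+K(\eta+v\sqrt t+\epsilon(t))\big].$$

*(b) If $\eta\in[0,1]$, $v=0$ and $w\ge0$, then $P(\mathcal S_t,\ X_t>w\sqrt t)\le Kt^{-1}e^{-w^2/4}$.*

*(c) If $\eta\to0$ (with either sign), $v\downarrow0$ and $v^2H\to\infty$, then*

$$P\big(\mathcal S_\infty,\ X_s>vs/2\text{ for all }s\ge H\big)\sim\kappa v^2/c .$$

*Proof.* On $[1,t]$, the shift $\eta+vs$ is produced by drift $\eta+v$ on $[0,1]$ and drift $v$ afterwards. Its Cameron–Martin density is at most $e^{\eta B_1+vB_t}$. So the probabilities in (a) and (b) are at most $\langle e_\eta,Q_te_{v\sqrt t}\rangle$ and $\langle e_\eta,Q_t1_{z>w}\rangle$, respectively. Apply (9), using $\|e_s-1\|\le K|s|$ for $|s|\le1$.

For (c), invert time. The process $Y_s=sX_{1/s}$ is a Brownian motion started at $v$ with drift $\eta$. The event becomes

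$$Y_s>\sqrt s\ \text{ on }(0,1],\qquad Y_s>v/2\ \text{ on }(0,1/H].$$

Removing the drift introduces the weight $e^{\eta(Y_1-v)-\eta^2/2}$. Then $Z_s=Y_{v^2s}/v$ is a Brownian motion started at $1$. Let $g\varphi$ be the density of $Z_1$ on the event

$$Z_s>\sqrt s\ \text{ on }(0,1],\qquad Z_s>1/2\ \text{ on }(0,1/(v^2H)].$$

By the Markov property, the required probability equals

$$e^{-\eta v-\eta^2/2}\langle g,Q_{v^{-2}}e_\eta\rangle .$$

We have $0\le g(z)\le e^z$, so $\|g\|\le K$. Without the second condition on $Z$, optional stopping of $Z_s^2-s$ would give $\langle g,\psi\rangle=1$. That condition fails with probability tending to zero, so $\langle g,\psi\rangle\to1$. Now apply (9). ∎

**Sharpness in Theorem 5.** Let $\tau_H$ be the first time $t\ge1$ at which the path is at most $\max(\sqrt t,\,t/\sqrt H)$.

Under $P_0$, a path that survives to time $H$ at height $z\sqrt H$ lasts a further $(z-1)H$ on average. So (9) gives

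$$E_0\tau_H=1+\int_1^H\langle1,Q_t1\rangle\,dt+H\langle1,Q_H(z-1)\rangle\sim\frac\kappa{c^2}\log H .$$

By Lemma 8(c), $P_\mu(\tau_H=\infty)\ge(\kappa/c-o(1))\mu^2$ uniformly for $H^{-1/2}\log H\le\mu\le1/\log H$. The integral in Theorem 5 is therefore at least $(\kappa/(2c)-o(1))\log H$. Its ratio to $E_0\tau_H$ tends to $c/2=\sqrt{\pi e/2}$. ∎

## 6. The optimal design

For one arm with effect $\mu$, let $S_n$ and $s_n$ be the partial sum and the sample standard deviation of its standardized noise. Then $\mathsf t_n=(S_n+\mu n)/(s_n\sqrt n)$. The Hoeffding and Bernstein inequalities give

$$P\big(|S_n|>y\sqrt n\ \text{ or }\ |s_n-1|>y/\sqrt n\big)\le Ke^{-y^2/K}\qquad(0\le y\le\sqrt n).\tag{10}$$

In particular, for $1\le y\le\sqrt n$,

$$\begin{aligned}P(\mathsf t_n>y)&\le Ke^{-y^2/K}&&\text{if }\mu\sqrt n\le y/4,\\ P(\mathsf t_n\le y)&\le Ke^{-y^2/K}&&\text{if }\mu\sqrt n\ge4y.\end{aligned}\tag{11}$$

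We also use Sakhanenko's coupling [17], in the form stated in [1, Appendix A.3]. There is a Brownian motion $B$ such that

$$P\big(\max_{n\le T}|S_n-B_n|>y\big)\le(1+T)e^{-y/K}.\tag{12}$$

In (10)–(12), $K$ depends only on $\nu$.

### 6.1 Analysis of Search

**Proposition 9.** *Suppose that $n_0/\log^2T$, $H=n_1/n_0$ and $w=\log(T/n_1)$ all tend to infinity. Let $\mu_-\le\mu_+$ satisfy $\mu_-\sqrt{n_1}/w\to\infty$ and $\mu_+\sqrt{n_0}\to0$. Run* Search$(n_0,n_1)$ *with a budget $T'\in[T/K,T]$.*

*(i) Uniformly over all instances, it names an arm with $\theta_i\le0$ with probability $o(1)$.*

*(ii) Put $\rho_0^2=k^{-1}\sum_i\theta_i^21\{\mu_-\le\theta_i\le\mu_+\}$. Consider a class of instances on which, uniformly,*

$$k^{-1}\sum_i\theta_i^21\{0<\theta_i<\mu_-\}=o\big((\log H)/n_1\big).\tag{13}$$

*Uniformly on this class, it names no arm with probability at most $\exp(-cT'\rho_0^2/\log H)+o(1)$.*

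*Proof.* **One run.** Consider a run on an arm with effect $\mu$. Take $D=K\log T$ with $K$ large. By (10), (12) and the Gaussian tail bound, outside an event of probability $T^{-3}$,

$$|S_n-B_s|\le D/3,\qquad\sqrt n\,|s_n-1|\le D/3\qquad(n_0\le n\le T,\ s\in[n,n+1]).$$

Since $D=o(\sqrt{n_0})$, we also have $s_n\in[\frac12,\frac32]$ there. On this good event, for $n_0\le n\le T$:

* if $\mathsf t_n>1$, then $D+B_s+\mu^+s>\sqrt s$ on $[n,n+1]$;
* if $-D+B_n+\mu n>\sqrt n$, then $\mathsf t_n>1$;
* if $\mu>0$ and $-D+B_n+\mu n>\mu n/2$, then $\mathsf t_n>\mu\sqrt n/3$.

Rescale time by $n_0$. We can then apply Lemma 8 with $v=\mu^+\sqrt{n_0}$ and $\eta=\pm D/\sqrt{n_0}\to0$.

The length $N$ of the run satisfies $EN\le n_0+1+n_0\int_1^HP(\mathcal S_t)\,dt$. If $v<1$, use Lemma 8(a) for $t\le v^{-2}$, and use $P(\mathcal S_t)\le P(\mathcal S_{v^{-2}})\le Kv^2$ for larger $t$. This gives

$$EN\le(\kappa/c^2+o(1))\,n_0\log H+Kn_1\min(v^2,1).\tag{14}$$

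For $v\ge1$, (14) holds because $N\le n_1$.

Let $q(\mu)$ be the probability that the run names its arm. Lemma 8(b) and (c) give

$$\begin{aligned}q(\mu)&\le KH^{-1}e^{-w^2/16}+T^{-3}&&(\mu\le0),\\ q(\mu)&\ge(\kappa/c-o(1))\,v^2&&(\mu_-\le\mu\le\mu_+),\\ q(\mu)&\ge\min(v^2,1)/K&&(\mu\ge\mu_-).\end{aligned}\tag{15}$$

In the last two lines the coupling error is negligible, because $v^2\ge1/T$. The last line also uses that the event in Lemma 8(c) is increasing in $v$.

**Many runs.** At most $T/n_0$ runs are completed. By (15), the probability in (i) is at most $Ke^{w-w^2/16}+T^{-2}=o(1)$.

For (ii), let $q=k^{-1}\sum_iq(\theta_i)$. Then $q\ge(\kappa/c-o(1))n_0\rho_0^2$. By (13)–(15), a run on a uniformly random arm has mean length at most $\bar n+Kn_1q$, where

$$\bar n=(\kappa/c^2+o(1))\,n_0\log H=o(T).$$

Fix a small $\varepsilon>0$, and consider

$$R=\Big\lfloor\min\Big(\frac{(1-\varepsilon)T'}{\bar n},\frac1{\varepsilon q}\Big)\Big\rfloor$$

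independent runs. Their total length has mean at most $(1-\varepsilon)T'+o(T)$. Its variance is at most $n_1$ times its mean, which is $o(T^2)$. So all $R$ runs fit within the budget with probability $1-o(1)$.

The probability that none of them names an arm is at most

$$e^{-qR}\le\exp\big(-(1-2\varepsilon)cT'\rho_0^2/\log H\big)+e^{1-1/\varepsilon}.$$

Let $\varepsilon\to0$, noting that $\sup_{y\ge0}\big(e^{-(1-2\varepsilon)y}-e^{-y}\big)=O(\varepsilon)$. ∎

### 6.2 The upper bound in Theorem 1

Take

$$n_0=\lceil\ell^4T/m\rceil,\quad n_1=\lceil T/\sqrt\ell\rceil,\quad\mu_-^2=\ell^{3/4}/T,\quad\mu_+^2=m/(T\ell^6).$$

Then $\log H\sim\ell$. Since $\log T=\ell+\log(T/m)$, the hypotheses of Proposition 9 hold. Condition (13) holds for all instances, because $\mu_-^2n_1\sim\ell^{1/4}$. It remains to handle effects above $\mu_+$.

**The screen.** Consider the $O(\log\ell)$ integer powers of two $d$ with

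$$\mu_+/2<d\le d_{\max}:=\min(1,\ell\sqrt{m/T}).$$

For each $d$, perform $R_d=\lceil Td^2/\sqrt\ell\rceil$ trials of the following form.

1. Draw a uniformly random arm and take $\lceil\ell^{1/4}/d^2\rceil$ observations.
2. If their $t$-statistic exceeds $\ell^{1/10}$, take $\lceil\ell^4/d^2\rceil$ fresh observations. If the $t$-statistic of these exceeds $\ell^{3/4}$, name the arm and stop.

The screen has budget $T\ell^{-1/8}$. If it names no arm, Search receives the rest of the budget.

*Validity.* There are $O(m\ell^2)$ trials. By (11), each names a nonpositive arm with probability at most $Ke^{-\ell^{3/2}/K}$. The total is $o(1)$.

*Cost.* The first stages cost $O(T\ell^{-1/4}\log\ell)$ in total. A trial has an unsuccessful second stage with probability at most $Ke^{-\ell^{1/5}/K}$. To see this, apply (11) to the first stage if $\theta_i\le d/\ell$, and to the second stage otherwise.

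Unsuccessful second stages therefore have total expected cost $O(T\ell^4e^{-\ell^{1/5}/K})$. A successful one costs $O(T\ell^{10}/m)$. So the screen's budget suffices with probability $1-o(1)$.

*Power.* Suppose that

$$k^{-1}\sum_i\min(\theta_i,1)^21\{\theta_i>\mu_+\}\ge\ell^{3/4}/T.\tag{16}$$

Let $p_d$ be the fraction of arms with $\theta_i\ge d$. We claim that $\max_dR_dp_d\to\infty$.

If $d_{\max}<1$, then $m=k$. If in addition some effect is at least the largest scale $d$, then $R_dp_d\ge\ell^{3/2}/4$ for that scale. In every other case, each $\theta_i>\mu_+$ has $\min(\theta_i,1)\in[d,2d)$ for one of the scales. Then (16) and the pigeonhole principle give $R_dp_d\ge\ell^{1/4}/(K\log\ell)$ for some $d$. This proves the claim.

So with probability $1-o(1)$, some trial at a scale $d$ draws an arm with $\theta_i\ge d$. By (11), that trial passes both stages with probability $1-o(1)$.

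**Conclusion.** If (16) holds, the screen names an arm with probability $1-o(1)$. If it fails, then $\rho_0^2\ge\rho(\theta)^2-2\ell^{3/4}/T$, and Proposition 9 applies with $T'\sim T$. This proves (1), and with it the upper bound in Corollary 4.

Let $\epsilon_m\to0$ bound the first probability in (1). Reject $H_0$ if an arm is named, and otherwise reject with probability $\alpha-\epsilon_m$. This test has level $\alpha$ and type II error at most $(1-\alpha)e^{-cx}+o(1)$. Theorem 1 is proved. ∎

### 6.3 Sufficiency in Theorem 2

Divide $[0,1]$ into $J$ equal intervals $I_j$. Enlarge $I_j$ by $J^{-2}$ on each side, within $[0,1]$, to obtain $[g_j^-,g_j^+]$. For each $j$ with $\int_{I_j}\lambda>0$, run Search with

$$n_0=\lceil\ell^4Tm^{-g_j^+}\rceil,\qquad n_1=\lceil Tm^{-g_j^-}/\sqrt\ell\rceil,\qquad T'=\Big\lfloor\frac T{cx}\int_{I_j}\lambda\Big\rfloor .$$

These budgets sum to at most $T$.

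Let $[\mu_-,\mu_+]$ be the range of $\mu_\gamma$ over $\gamma\in I_j\cap[J^{-2},1-J^{-2}]$. For these $\gamma$, Proposition 9 applies to $\mathcal A_\gamma$, and the left side of (13) is zero. Since $\log H\le(J^{-1}+2J^{-2}+o(1))\ell$, the probability that no arm is named is at most

$$\exp\Big(-\frac{\int_{I_j}\lambda}{J^{-1}+2J^{-2}}\Big)+o(1).$$

Let $J\to\infty$ sufficiently slowly, and randomize as in Section 6.2. By continuity of $\lambda$, the resulting tests have the required errors. ∎

## 7. Proof of Theorem 3

### Part (a): upper bound

Fix a small $\varepsilon>0$ and put $R=\lceil\min(k\ell,T/\ell^2)\rceil$. Create slots $j=0,\dots,R$, and assign an independent uniformly random arm to each. Slot $j$ takes $n_j$ fresh observations and *fires* if their $z$-score exceeds $z_j$, where

$$n_0=\lceil T/\ell\rceil,\quad z_0^2=\log\ell,\qquad z_j^2=2\log(j\ell^2),\quad n_j=\Big\lceil\frac{(1-\varepsilon)Tz_j^2}{j\ell^2}\Big\rceil\quad(j\ge1).$$

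Since $\log R\le(1+o(1))\ell$, the total cost is at most $(1-\varepsilon+o(1))T$. Under $H_0$, some slot fires with probability at most $\sum_je^{-z_j^2/2}=o(1)$.

Put $y_i=(1-2\varepsilon)T\min(\theta_i^+,1)^2/\ell^2$. If $1\le j\le y_i$, then $\theta_i^2n_j\ge(1+\varepsilon)z_j^2$, so arm $i$ would fire slot $j$ with probability $1-o(1)$. The same holds for slot $0$ if $y_i\ge\ell^{-1/2}$. The firing probabilities of the slots therefore sum to at least

$$(1-o(1))\Big(\frac1k\sum_i\min(y_i,R)-\ell^{-1/2}\Big)\ge(1-2\varepsilon)x-o(1).$$

For the last inequality, note that $y_i>R$ is possible only when $R\ge k\ell$, and then the average is at least $\ell$.

The slots are independent, so none fires with probability at most $e^{-(1-2\varepsilon)x}+o(1)$. Reject if some slot fires, randomize as before, and let $\varepsilon\to0$.

### Part (a): lower bound

Use the priors of Section 4, and condition on the allocation $(N_i)$. Fix a small $\varepsilon>0$. For $\gamma\in[\delta,1-\delta]$, call arm $i$ *light* if

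$$N_i\le n_\gamma:=2(1-\varepsilon)\gamma\ell/\mu_\gamma^2,$$

and *heavy* otherwise.

For a light arm, let $L$ be its likelihood ratio, $Y=p(L-1)$ and $v=\mu_\gamma^2N_i$. We have

$$Y-\log(1+Y)\le K\min(Y^2,|Y|^{1+\varepsilon}).$$

If $v\le1$, use $EY^2\le2p^2v$. If $v>1$, use $EL^{1+\varepsilon}=e^{\varepsilon(1+\varepsilon)v/2}\le m^{\gamma(\varepsilon-\varepsilon^3)}$. Since $EY=0$, both cases give

$$E[-\log(1+Y)]\le Kpv\,m^{-\delta\varepsilon^3}.$$

Let $\Lambda'$ be the product of the light factors of $\Lambda_{\mu_\gamma}$. It has mean one, and

$$E[\Lambda'-1-\log\Lambda']\le K\rho^2Tm^{-\delta\varepsilon^3}\to0.$$

Hence $E|\log\Lambda'|\to0$, uniformly in $\gamma$ and in the allocation.

Each heavy arm contributes at least $\log(1-p)=-(1+o(1))m^{-\gamma}$ to $\log\Lambda_{\mu_\gamma}$. Now

$$2\gamma m^{-\gamma}=\frac{\rho^2n_\gamma}{(1-\varepsilon)\ell},\qquad-\frac{dn_\gamma}{d\gamma}=(\ell-1/\gamma)\,n_\gamma .$$

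The second identity gives $\int_\delta^{1-\delta}n_\gamma1\{n_\gamma<N_i\}\,d\gamma\le N_i/(\ell-1/\delta)$. Summing over the arms,

$$\int_\delta^{1-\delta}2\gamma\log\Lambda_{\mu_\gamma}\,d\gamma\ge-\frac x{1-\varepsilon}-o_P(1).$$

Repeat Step 5 of Section 4 with the weight $2\gamma$, whose total mass on $[\delta,1-\delta]$ is $1-2\delta$. Letting $\varepsilon,\delta\to0$ gives the lower bound $(1-\alpha)e^{-x}$.

### Part (b)

We first show that under $\theta=0$, with probability $1-o(1)$, both designs satisfy

$$\max_iN_i\le n_*:=\lceil K(T/k+\log T)\rceil.\tag{17}$$

For uniform allocation this is Chernoff's bound.

After pulling each arm twice, SN-UCB pulls in round $t$ the arm that maximizes $\hat\theta+(1+|\hat\theta|)b$. For an arm with $n$ observations, $\hat\theta=\bar X_n/\hat\sigma_n$ and $b=\sqrt{C\log t/n}$, where $C>40$ is a constant [1, Section 4.1].

Under $\theta=0$, the variable $(1+\hat\theta^2)^{-1}$ has the $\mathrm{Beta}(\frac{n-1}2,\frac12)$ law. So whenever $b<1$,

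$$P(|\hat\theta|>b/2)\le(1+b^2/4)^{-(n-1)/2}\le t^{-4}.$$

Take a union bound over all arms, all $t>2k$ and all $n\le t$. With probability $1-o(1)$, every index with $b<1$ lies in $[b/2,2b]$. An index with $b\ge1$ is always at least $b$. Since some arm has $n\le t/k$, the chosen arm has $n\le\max(C\log t,16t/k)$. This proves (17).

Now give the arms independent effects $\pm2\rho$ with fair signs. Then $\rho(\theta)\ge\rho$ with probability $1-o(1)$. For the first $n_*$ observations of all the arms, the $\chi^2$ divergence of this mixture from the null is

$$\cosh(4\rho^2n_*)^k-1\le e^{8k\rho^4n_*^2}-1.$$

This tends to zero, because $T\rho^2/\sqrt k\to0$ and, eventually, $\sqrt k\,\rho^2\log T\le\rho\log\rho^{-3}\to0$.

The event that (17) holds and the test accepts is determined by these observations and the procedure's randomization. Its probability is at least $1-\alpha-o(1)$ under the null, and hence also under the mixture. ∎

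## 8. Scope

The results are first-order asymptotics at fixed level and power. The error terms can decay as slowly as a power of $1/\log m$, and the tuning of $n_0$, $n_1$ and the screen was chosen for the proofs rather than for small samples. The lower bounds use Gaussian arms whose non-effective means sit exactly at the threshold. Instances with many strongly negative arms can be easier than (1) indicates.
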